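# Sharp tails and a limit law for the number of spanning clusters of the three-dimensional uniform spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_\delta$ be the number of clusters of the uniform spanning tree of $\delta\mathbb Z^3$ that span the unit cube. Angel, Croydon, Hernandez-Torres and Shiraishi proved that $\mathbf P(N_\delta\ge M)\le C/M$. They asked for the true tail, and in particular whether it is Gaussian, and they conjectured that $N_\delta$ converges in law. We show that $\mathbf P(N_\delta\ge M)=\exp(-\Theta(M^{3/2}))$, uniformly in $\delta$ and up to the largest possible value of $M$. We also prove convergence in law. The upper tail bound comes from a general theorem: for negatively associated bond percolation on $\mathbb Z^d$, tightness of the number of disjoint annulus crossings implies a tail bound $C\exp(-ct^{d/(d-1)})$.

## 1. Introduction

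Let $\mathcal U$ be the uniform spanning tree (UST) of $\mathbb Z^3$. A *spanning cluster* of the cube $[0,n]^3$ is a connected component of the restriction of $\mathcal U$ to the cube that meets both $\{x_1=0\}$ and $\{x_1=n\}$. Let $N(n)$ be the number of spanning clusters. For $\delta\in(0,1)$, the number of spanning clusters of the unit cube at mesh $\delta$, as defined in [3], is $N_\delta=N(\lfloor 1/\delta\rfloor)$.

### Previous results

Benjamini [5] proved tightness of the number of spanning clusters in two dimensions (with one side wired), and divergence of its mean for $d\ge4$. Angel, Croydon, Hernandez-Torres and Shiraishi [3] proved tightness for $d=3$, with the bound $\mathbf P(N_\delta\ge M)\le C/M$. We know of no better bound in the literature. They left two problems open.

* Determine the tail of $N_\delta$, and decide whether it is Gaussian [3, Remark 3.2]. Aizenman [1] proved Gaussian decay for planar critical percolation, and proposed the exponent $d/(d-1)$ for percolation in higher dimensions.
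* Prove that $N_\delta$ converges in law [3, Remark 1.2].

The tree itself has a scaling limit along $\delta=2^{-j}$ [4]. This does not settle the second problem, because the number of spanning clusters is a discontinuous function of the tree.

### New results

We solve both problems.

**Theorem 1.** There are $c,C>0$ such that for all $\delta\in(0,1)$ and all integers $1\le M\le(\lfloor1/\delta\rfloor+1)^2$,
$$e^{-CM^{3/2}}\le \mathbf P(N_\delta\ge M)\le Ce^{-cM^{3/2}}.$$

For larger $M$ the probability is zero, since a face of the cube has only $(\lfloor1/\delta\rfloor+1)^2$ vertices. Thus the tail is not Gaussian, and its exponent is $d/(d-1)$.

**Theorem 2.** As $\delta\to0$, the law of $N_\delta$ converges in total variation to that of a finite random variable $N_0$.

By Theorem 1, $N_0$ satisfies the same two-sided bound for every $M\ge1$, and $\mathbf Ee^{\lambda N_\delta}\to\mathbf Ee^{\lambda N_0}<\infty$ for every real $\lambda$.

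Write $|\cdot|$ for the $\ell^\infty$ norm. Let $\Lambda(x,r)$ be the set of lattice points $y$ with $|y-x|\le r$, and put $\Lambda(r)=\Lambda(0,r)$. For integer $r$, let $\partial\Lambda(x,r)$ be the set of those with $|y-x|=r$. Our method also gives the growth rate of the $k$-arm exponents.

**Theorem 3.** There are $c,C,k_0>0$ such that for integers $R\ge2r$ and $k_0\le k\le cr^2$,
$$(r/R)^{Ck^{3/2}}\le\mathbf P\big(\mathcal U\text{ contains $k$ disjoint paths from }\Lambda(r)\text{ to }\partial\Lambda(R)\big)\le (r/R)^{ck^{3/2}}.$$
Here "disjoint" may mean either edge-disjoint or vertex-disjoint.

Theorems 1 and 3, and Theorem 2 along $\delta=2^{-j}$, use only published results. Theorem 2 for arbitrary $\delta\to0$ also uses the convergence theorem for loop-erased random walk in the preprint of Cai, Li and Shiraishi [7].

### Method and credit

There are two main new steps. Theorem 4 uses negative association to pass from tightness to the sharp tail. Proposition 8 uses translation invariance to show that the number of spanning clusters rarely changes when the cube is slightly perturbed.

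Subdividing a crossing into many short crossings is an idea used in [1] and in the appendix of [2]. Lemma 5 is a version of Schramm's finiteness theorem [14], whose multiscale proof is also used in [3, 4]. Proposition 10 follows the strategy of [4], which approximates the complement of finitely many branches by a simpler domain. We prove both in the forms we need.

## 2. Notation and cited results

Almost surely $\mathcal U$ is a one-ended tree, and its law is translation invariant [12, 6]. Write $\gamma_x$ for the infinite simple path, or *ray*, in $\mathcal U$ from $x$. Its second vertex is the *parent* of $x$. Write $[x,y]$ for the path in $\mathcal U$ from $x$ to $y$. Every finite subtree has exactly one vertex whose parent lies outside it, called its *top*.

"Walk" means simple random walk, and $\mathrm{LE}$ denotes chronological loop-erasure. We use standard estimates for walks [10] and two immediate properties of loop-erasure.

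* The vertices of $\mathrm{LE}(S)$ are $S(t_0),S(t_1),\dots$ for increasing times $t_i$. In particular, the part of $\mathrm{LE}(S)$ from its first visit to a set $V$ onwards lies in the part of $S$ from its first visit to $V$ onwards.
* If $S[\sigma,\tau]\subset V$, then $\mathrm{LE}(S[0,\sigma])$ and $\mathrm{LE}(S[0,\tau])$ agree up to and including their first visit to $V$.

We also use the following results, in which $B_r$ is the Euclidean ball of radius $r$ about $0$.

**(A) Wilson's algorithm** [15, 6]. Given the rays from finitely many fixed vertices, the part of $\gamma_x$ up to its first visit to their union is distributed as the loop-erasure of an independent walk from $x$, stopped on hitting that union. If the union is empty, the walk runs forever.

**(B) Negative association** [8; 11, §4.2]. If $f,g$ are increasing functions of $\mathcal U$ that depend on disjoint finite sets of edges, then $\mathbf E[fg]\le\mathbf Ef\,\mathbf Eg$. This holds for finite graphs and passes to the local limit. By induction it extends to products of nonnegative increasing functions of pairwise disjoint edge sets.

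**(C) Hittability near the starting point** [9, Lemma 4.6; 13, Lemma 3.2]. For every $K\ge1$ there are $\xi,C>0$ such that the following holds for $r>s>1$, with probability at least $1-C(s/r)^K$. An independent walk from $0$, stopped on leaving $B_r$, avoids $\gamma_0\cap(B_r\setminus B_s)$ with conditional probability at most $(s/r)^\xi$.

The cited statement holds simultaneously for all loop-erasures of initial segments of a walk that leave $B_r$. It therefore applies to $\gamma_0$, by transience.

**(D) No quasi-loops, and uniform hittability** [13, Theorems 6.1 and 3.1]. Let $\gamma'$ be the loop-erasure of a walk from $0$ stopped on leaving $B_R$. For every $\varepsilon>0$ there is $\eta>0$ such that, for all large $R$, the following hold with probability at least $1-\varepsilon$.

* Any two points of $\gamma'$ within distance $\eta R$ are joined by a subpath of diameter at most $\varepsilon R$.
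* From every vertex of $B_R$ within distance $\eta R$ of $\gamma'$, an independent walk hits $\gamma'$ before moving distance $\varepsilon R$, with conditional probability at least $1-\varepsilon$.

**(E) Convergence of loop-erased walk.** Let $D\ni0$ be a bounded connected polyhedral Lipschitz domain in $\mathbb R^3$. The loop-erasure of a walk on $n^{-1}\mathbb Z^3$ from $0$, stopped on leaving $D$, converges in law in the Hausdorff metric. Along $n=2^j$ this is [9, Theorem 1]. Along all integers it is [7, Theorems 1.1 and 1.2].

Inputs (D) and (E) are used only in Section 7.

## 3. From tightness to the exponent $d/(d-1)$

In this section $d\ge2$, and $\omega$ is any random set of edges of $\mathbb Z^d$ that is negatively associated in the sense of (B). For $x\in\mathbb Z^d$ and an integer $r\ge1$, let $X(x,r)$ be the maximal number of edge-disjoint paths of $\omega$ in $\Lambda(x,2r)$ from $\Lambda(x,r)$ to $\partial\Lambda(x,2r)$. Unlike a number of clusters, $X(x,r)$ is increasing in $\omega$. Put
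$$p(t)=\sup_{x,r}\mathbf P(X(x,r)\ge t).$$

**Theorem 4.** There is $\varepsilon_d>0$ with the following property. If $p(t_0)\le\varepsilon_d$ for some $t_0\ge1$, then
$$p(t)\le C\exp(-ct^{d/(d-1)})\qquad(t\ge0),$$
where $c,C>0$ depend only on $d$ and $t_0$.

**Proof.** *Step 0: subdivision.* Let $k\ge1$ be an integer and suppose $r\ge10k$. Set
$$s=\lfloor r/(5k)\rfloor\ge r/(10k),\qquad \rho_i=r+(5i-3)s\quad(1\le i\le k).$$
Let $Y_i$ be a maximal subset of $\partial\Lambda(x,\rho_i)$ with pairwise distances greater than $s$. The boxes $\Lambda(y,s)$, $y\in Y_i$, cover $\partial\Lambda(x,\rho_i)$, and $|Y_i|\le Ak^{d-1}$ for some $A=A(d)\ge1$. Greedy colouring splits $Y_i$ into $q=9^d$ classes, within each of which the boxes $\Lambda(y,2s)$ are disjoint.

A path counted by $X(x,r)$ visits $\Lambda(y,s)$ for some $y\in Y_i$. Since $2r-\rho_i>2s$, it then reaches $\partial\Lambda(y,2s)$. Therefore
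$$X(x,r)\le\Sigma_i:=\sum_{y\in Y_i}X(y,s)\qquad\text{for every }i.$$
The variable $\Sigma_i$ is increasing and depends only on edges in the shell $\{v:\rho_i-2s\le|v-x|\le\rho_i+2s\}$. These shells are disjoint, so negative association gives
$$\mathbf P(X(x,r)\ge t)\le\prod_{i=1}^k\mathbf P(\Sigma_i\ge t).\tag{1}$$

Counting the edges leaving $\Lambda(x,r)$ gives $X(x,r)\le2d(2r+1)^{d-1}$. After enlarging $A$, we thus have $X(x,r)<Ak^{d-1}$ whenever $r<10k$. Below we always take $t\ge Ak^{d-1}$, so radii $r<10k$ do not contribute to $p(t)$.

*Step 1: bounded means.* Take $k=2$ and put $K=A2^{d-1}$. By (1) and a union bound,
$$p(Kt)\le(Kp(t))^2\qquad(t\ge1).$$
Set $\varepsilon_d=1/(2K^2)$. Induction gives $K^2p(K^jt_0)\le2^{-2^j}$. Hence $\mu:=1+\int_0^\infty p(t)\,dt$ is bounded in terms of $d$ and $t_0$, and $\mathbf EX(y,s)\le\mu$ for all $y,s$.

*Step 2: a first stretched exponential bound.* For large $t$ take $k=\lfloor(t/(eA\mu))^{1/(d-1)}\rfloor$. Markov's inequality gives $\mathbf P(\Sigma_i\ge t)\le1/e$. By (1),
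$$p(t)\le C\exp(-ct^{1/(d-1)}).$$

*Step 3: improving the exponent.* Suppose $p(t)\le Ce^{-ct^\alpha}$ for some $\alpha\in(0,1]$. Then there are $a>0$ and $b\ge1$ such that $\mathbf E[Xe^{aX^\alpha}]\le b$ for every $X=X(y,s)$.

Fix a large $t$ and put $\lambda=at^{\alpha-1}$. Since $\alpha\le1$, we have $\lambda(X\wedge t)\le aX^\alpha$. The inequality $e^u\le1+ue^u$ therefore gives
$$\mathbf Ee^{\lambda(X\wedge t)}\le1+\lambda b\le e^{\lambda b}.$$
Let $\Sigma_i'=\sum_{y\in Y_i}(X(y,s)\wedge t)$. Hölder's inequality across the $q$ colour classes, and negative association within each class, give
$$\mathbf Ee^{\lambda\Sigma_i'/q}\le e^{\lambda b|Y_i|/q}.$$
Take $k=\lfloor(t/(2Ab))^{1/(d-1)}\rfloor$, so that $b|Y_i|\le t/2$. Since $\Sigma_i\ge t$ implies $\Sigma_i'\ge t$,
$$\mathbf P(\Sigma_i\ge t)\le e^{-\lambda t/(2q)}=e^{-at^\alpha/(2q)}.$$
Now (1) yields $p(t)\le C'\exp(-c't^{\alpha+1/(d-1)})$.

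Starting from Step 2, apply Step 3 with $\alpha=j/(d-1)$ for $j=1,\dots,d-1$. This proves the theorem. ∎

## 4. Tightness of disjoint crossings in the tree

From now on $d=3$ and $\omega=\mathcal U$. For a finite set $Z\subset\mathbb R^3$, define the subtree
$$T_n(Z)=\bigcup_{z\in Z}\gamma_{\lfloor nz\rfloor},$$
where the floor is taken coordinatewise.

**Lemma 5.** For every $\varepsilon>0$ there is a finite $Z$ such that, for every $n\ge1$, the following holds with probability at least $1-\varepsilon$: every vertex of $\Lambda(2n)$ is joined to $T_n(Z)$ by a path of $\mathcal U$ of diameter at most $\varepsilon n$.

**Proof.** Call a vertex $x$ *$(s,r)$-good* if, from every point of $\Lambda(x,s)$, an independent walk hits $\gamma_x$ before leaving $\Lambda(x,r)$ with conditional probability at least $1/2$. Apply (C) with $K=8$ and inner radius $4s$. The avoidance probability is harmonic in $B_{4s}$ as a function of the starting point. Harnack's inequality then gives
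$$\mathbf P(x\text{ is not $(s,r)$-good})\le C(s/r)^8\qquad(1\le s\le r).\tag{2}$$
Bounded ratios $r/s$ are absorbed into $C$.

Set
$$s_j=16^{-j}n,\qquad r_j=4^{-j}n,\qquad d_j=2^{-j}n,\qquad a_j=2+8\cdot2^{-j}.$$
Let $Z_j=16^{-j}\mathbb Z^3\cap[-a_j,a_j]^3$ and $T^j=T_n(Z_j)$. Then $|Z_j|\le C16^{3j}$, and every vertex of $\Lambda(a_jn)$ is at distance less than $s_j$ from $\lfloor nz\rfloor$ for some $z\in Z_j$. Fix a large $j_0$, and let $J$ be the least $j\ge j_0$ with $s_j\le1$. Then $\Lambda(2n)\subset T^J$.

Let $j_0\le j<J$. By (2), with probability at least $1-C16^{-j}$, all the vertices $\lfloor nz\rfloor$, $z\in Z_j$, are $(s_j,r_j)$-good. Condition on a tree $T^j$ with this property. A walk from any $y\in\Lambda(a_jn)$ then hits $T^j$ before leaving $\Lambda(y,2r_j)$ with probability at least $1/2$. Such an attempt moves the walk by at most $3r_j$.

For $z\in Z_{j+1}$ we have $\Lambda(\lfloor nz\rfloor,3d_j)\subset\Lambda(a_jn)$. A walk from $\lfloor nz\rfloor$ can therefore make $2^j$ successive attempts within this box. By (A), the path from $\lfloor nz\rfloor$ to $T^j$ has diameter at most $6d_j$, except with conditional probability $2^{-2^j}$. If this holds for all $z\in Z_{j+1}$, then every vertex of $T^{j+1}$ is joined to $T^j$ by a path of diameter at most $6d_j$.

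Concatenating these paths joins every vertex of $T^J$ to $T^{j_0}$ by a path of diameter at most $12d_{j_0}$. The total failure probability is at most
$$C\sum_{j\ge j_0}\big(16^{-j}+16^{3j}2^{-2^j}\big).$$
Take $j_0$ large and $Z=Z_{j_0}$. ∎

Let $\bar a$ be the first vertex of $\gamma_a$ in $T_n(Z)$. If $\bar a\ne\bar b$, then $[a,b]$ contains $[\bar a,\bar b]$. So the event in Lemma 5 has the following consequence.

**Trimming property.** If $a,b\in\Lambda(2n)$ and $|a-b|>2\varepsilon n$, then $[a,b]$ has a subpath in $T_n(Z)$ whose endpoints are within $\varepsilon n$ of $a$ and $b$ respectively.

**Proposition 6.** For the UST of $\mathbb Z^3$, we have $p(t)\le Ce^{-ct^{3/2}}$.

**Proof.** By (B), Theorem 4 and translation invariance, it suffices to show that $(X(0,n))_{n\ge1}$ is tight.

Fix $\varepsilon\le1/10$ and work on the event in Lemma 5. Each path counted by $X(0,n)$ has a subpath in $T_n(Z)$ with endpoints at distance at least $0.8n$. Split this subpath at its top. Each half is a segment of one of the rays forming $T_n(Z)$, and one half has endpoints at distance at least $0.4n$. Thus
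$$X(0,n)\le\sum_{z\in Z}H_{z,n},$$
where $H_{z,n}$ is the maximal number of edge-disjoint segments of $\gamma_{\lfloor nz\rfloor}$ in $\Lambda(2n)$ with endpoints at distance at least $0.4n$.

Realise this ray as $\mathrm{LE}(S)$. The segments give time intervals $[t,t']$ with disjoint interiors such that $S(t),S(t')\in\Lambda(2n)$ and $|S(t)-S(t')|\ge0.4n$.

For large $K$, the last visit of $S$ to $\Lambda(2n)$ occurs before time $Kn^2$ with probability close to one, uniformly in $n$. By the tightness in Donsker's theorem, for small $\kappa$ all such intervals in $[0,Kn^2]$ have length at least $\kappa n^2$, again with probability close to one. On these events $H_{z,n}\le K/\kappa$.

So each family $(H_{z,n})_n$ is tight. Since $Z$ is finite, $\limsup_{t\to\infty}p(t)\le\varepsilon$, and $\varepsilon$ is arbitrary. ∎

## 5. Proofs of Theorems 1 and 3

### Upper bounds

For $n\ge100$, put $\ell=\lfloor n/10\rfloor$. Call a path of $\mathcal U$ *long* if it lies in $\Lambda(2n)$ and has diameter at least $\ell$. Let $L_n$ be the maximal number of edge-disjoint long paths.

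Cover $\Lambda(2n)$ by a bounded number of boxes $\Lambda(y,s)$ with $s=\lfloor\ell/4\rfloor$. A long path that meets $\Lambda(y,s)$ also meets $\partial\Lambda(y,2s)$. So $L_n\le\sum_yX(y,s)$, and Proposition 6 gives
$$\mathbf P(L_n\ge t)\le Ce^{-ct^{3/2}}.\tag{3}$$
Since $N(n)\le L_n$, the upper bound in Theorem 1 follows. The cases $n<100$ are absorbed into $C$.

For Theorem 3, consider the disjoint annuli $\{4^jr\le|x|\le2\cdot4^jr\}$, $j\ge0$, that lie in $\Lambda(R)$. There are at least $c\log(R/r)$ of them, and each must contain $k$ edge-disjoint crossings. For $k\ge k_0$, each of these increasing events has probability at most $e^{-ck^{3/2}}$. Now apply (B).

### Lower bounds

**Lemma 7.** Let $V_1,\dots,V_k$ be disjoint subsets of a finite set $D\subset\mathbb Z^3$, and let $v_i\in V_i$. Let $q_i$ be the probability that a walk from $v_i$ never visits $D\setminus V_i$. With probability at least $\prod_iq_i$, every ray $\gamma_{v_i}$ stays in $V_i$ until it first leaves $D$.

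**Proof.** Run Wilson's algorithm from $v_1,\dots,v_k$, using independent infinite walks. Suppose that the $i$th walk avoids $D\setminus V_i$ for every $i$. Then it can meet earlier branches only outside $D$. So the $i$th branch leaves $D$, and it lies in $V_i$ until it does. ∎

To bound $q_i$ we use two standard facts.

* If $s\ge1$ is an integer and $|x-y|\le s$, a walk from any point of $\Lambda(x,s)$ hits $\Lambda(y,s)$ before leaving $\Lambda(x,3s)$ with probability at least $c$. By the strong Markov property, a walk follows a chain of $j$ such boxes, with nondecreasing radii, with probability at least $c^j$.
* A walk started at a point $x$ with $|x|\ge2R$ never visits $\Lambda(R)$ with probability at least $c$.

*Theorem 1.* Let $M\le(n+1)^2$, and put
$$m=\lceil\sqrt M\rceil,\qquad w=\lfloor(n+1)/m\rfloor\ge(n+1)/(2m).$$
Choose $M$ disjoint squares $F_i\subset\{0,\dots,n\}^2$, each with $w\times w$ vertices. Take $D=\Lambda(2n)$ and $V_i=\{-n,\dots,2n\}\times F_i$. Let $v_i$ be a central vertex of $\{0\}\times F_i$.

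A walk from $v_i$ reaches $\{x_1=4n\}$ without leaving $[-n,\infty)\times F_i$ with probability at least $e^{-Cn/w}$. For $w\ge8$, use a chain of boxes of radius $\lfloor w/8\rfloor$ along the axis of the tube. For $w<8$, force $4n$ steps to the right. Afterwards the walk avoids $D$ with probability at least $c$. Hence $q_i\ge e^{-Cm}$, and the event in Lemma 7 has probability at least $e^{-CM^{3/2}}$.

On that event, $\gamma_{v_i}$ stays in $V_i$ until it reaches $\{x_1=2n\}$. Consider its first visit to $\{x_1=n+1\}$ and its last previous visit to $\{x_1=0\}$. Between these visits it crosses $[0,n]^3$. The crossing ends at a vertex of $\{n\}\times F_i$ whose parent is outside the cube, so this vertex is the top of a spanning cluster. The $M$ tops are distinct, so $N(n)\ge M$. ∎

*Theorem 3.* Put $m=\lceil\sqrt k\rceil$. By the choice of $c$ we may assume $r\ge40m$. Take $D=\Lambda(R)$, and let the sets $V_i$ be the intersections with $D$ of $k$ of the disjoint cones
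$$\Big\{x:\ x_1>0,\ \ \frac a{2m}<\frac{x_2}{x_1}<\frac{a+1}{2m},\ \ \frac b{2m}<\frac{x_3}{x_1}<\frac{b+1}{2m}\Big\},\qquad a,b\in\{0,\dots,m-1\}.$$
Let $v_i$ be a vertex of $\{x_1=r\}$ nearest to the axis of its cone.

Use a chain of boxes along the axis, with radius $\lfloor t/(40m)\rfloor$ at $x_1=t$. The tripled boxes lie in the cone, and the chain reaches $\{x_1\ge3R\}$ after at most $Cm\log(R/r)$ steps. Thus $q_i\ge(r/R)^{Cm}$. Lemma 7 gives $k$ vertex-disjoint paths from $\Lambda(r)$ to $\partial\Lambda(R)$ with probability at least $(r/R)^{Ck^{3/2}}$. ∎

## 6. Stability of the number of spanning clusters

Let $n\ge100$ and $1\le h\le n/10$ be integers. Set
$$Q=[0,n]^3,\qquad Q^h=[-h,n+h]^3,\qquad R^h=[-h,n+h]\times[h,n-h]^2.$$
A *crossing of $R^h$* is a path of $\mathcal U$ in $R^h$ from $\{x_1=-h\}$ to $\{x_1=n+h\}$. Let $N^h(n)$ be the number of components of $\mathcal U\cap Q^h$ that contain a crossing of $R^h$. Clearly $N^h(n)\le N(n)$.

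**Proposition 8.** $\mathbf P(N^h(n)\ne N(n))\le Ch/n$.

**Proof.** We fix the tree and translate the three boxes by $z\in I=\{0,\dots,n-1\}^3$. We will show that the two counts differ for at most $CL_n^2hn^2$ values of $z$. By translation invariance and (3), this gives
$$\mathbf P(N^h(n)\ne N(n))\le C\,\mathbf E[L_n^2]\,h/n\le C'h/n.$$

*Marked vertices.* There is a set $W$ of at most $L_n$ vertices that meets every long path. To build it, choose a long path with top $w$ such that no other long path has a top $w'\ne w$ with $w\in\gamma_{w'}$. Every long path that meets the chosen one then contains $w$. Add $w$ to $W$, discard all long paths containing $w$, and repeat with the remaining ones. The chosen paths are vertex-disjoint, so $|W|\le L_n$.

*Bad translations of the first kind.* Call $z\in I$ bad if, for some $u,v\in W$ and some $j$, the minimum or maximum of the $j$th coordinate on $[u,v]$ is within distance $h$ of $z_j$ or of $z_j+n$. There are at most $C|W|^2hn^2$ such $z$. For every other $z$ and all $u,v\in W$,
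$$[u,v]\subset z+Q^h\quad\Longrightarrow\quad[u,v]\subset z+[h,n-h]^3.\tag{4}$$

*Bad translations of the second kind.* For $v\in W$ and $\nu\in\{\pm1\}^3$, let $A(v,\nu)$ be the set of $t\in\mathbb Z^3$ for which some path of $\mathcal U$ starts at $v$, stays in
$$\Lambda(v,\ell)\cap\{x:\nu_2(x_2-t_2)\le0,\ \nu_3(x_3-t_3)\le0\},$$
and ends in $\{x:\nu_1(x_1-t_1)\ge0\}$. Put $e_\nu=(\nu_1,-\nu_2,-\nu_3)$. Replacing $t$ by $t+e_\nu$ tightens all three inequalities, so
$$t+e_\nu\in A(v,\nu)\quad\Longrightarrow\quad t\in A(v,\nu).\tag{5}$$

Let $c_\nu=\frac n2(1+\nu_1,1+\nu_2,1+\nu_3)$, a corner of $Q$. Call $z\in I$ bad also if, for some $v$ and $\nu$,
$$z+c_\nu\in A(v,\nu)\qquad\text{and}\qquad z+c_\nu+he_\nu\notin A(v,\nu).$$
For fixed $v$ and $\nu$, (5) shows that each line parallel to $e_\nu$ contains at most $h$ such points $z$. At most $3n^2$ of these lines meet $I$. So there are at most $24|W|hn^2$ bad translations of this kind.

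*The counts agree when $z$ is not bad.* Shift coordinates so that $z=0$. In each spanning cluster of $Q$, choose a path from $\{x_1=0\}$ to $\{x_1=n\}$. It has an initial segment and a final segment of diameter exactly $\ell$. These contain vertices $u\in W$ and $v\in W$ respectively. By (4), $[u,v]\subset[h,n-h]^3$.

Set $\nu_1=1$. For $j=2,3$, set $\nu_j=1$ if $v_j\ge n/2$, and $\nu_j=-1$ otherwise. The part of the chosen path after $v$ shows that $c_\nu\in A(v,\nu)$. Hence $c_\nu+he_\nu\in A(v,\nu)$.

We obtain a path in $\Lambda(v,\ell)$ from $v$ to $\{x_1=n+h\}$, which we stop on its first visit to that plane. For $j=2,3$, it satisfies whichever of the constraints $x_j\ge h$ and $x_j\le n-h$ is nearer to $v$. It satisfies the other because $n/2-\ell\ge h$. Its first coordinate is at least $n-2\ell$. So it lies in $R^h$.

The same argument with $\nu_1=-1$ joins $u$ to $\{x_1=-h\}$ within $R^h$. Thus the component of $v$ in $\mathcal U\cap Q^h$ contains a crossing of $R^h$.

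Finally, let $v,v'$ arise in this way from different spanning clusters. Then $[v,v']\not\subset Q$, so (4) gives $[v,v']\not\subset Q^h$. They therefore lie in different components of $\mathcal U\cap Q^h$, and the two counts agree. ∎

## 7. Proof of Theorem 2

We now rescale trees and walks by $1/n$. Let $\hat d$ be the chordal metric on the sphere $\mathbb R^3\cup\{\infty\}$. In Lemma 9 and Proposition 10, distances and diameters refer to $\hat d$. We regard $\infty$ as the last point of every ray and of every infinite walk.

Call a family of events $E_{n,\eta}$ *typical* if
$$\lim_{\eta\downarrow0}\liminf_{n\to\infty}\mathbf P(E_{n,\eta})=1.$$

**Lemma 9.** Fix $z\in\mathbb R^3$ and $\varepsilon>0$, and let $\gamma=n^{-1}\gamma_{\lfloor nz\rfloor}\cup\{\infty\}$. The following events are typical.

(a) Any two points of $\gamma$ within distance $\eta$ are joined by a subpath of diameter at most $\varepsilon$.

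(b) From every vertex within distance $\eta$ of $\gamma$, an independent walk stopped on hitting $\gamma$ has diameter at most $\varepsilon$, with conditional probability at least $1-\varepsilon$.

**Proof.** Bounded translations are uniformly bi-Lipschitz for $\hat d$, so we may take $z=0$. Fix $\theta\in(0,\varepsilon)$. Choose $K_0\ge1$ so that the complement of $B_{K_0}$ has diameter at most $\varepsilon$. For $i=0,1,2$, choose $K_{i+1}\ge4K_i$ so that a rescaled walk started outside $B_{K_{i+1}}$ visits $B_{2K_i}$ with probability at most $\theta$, uniformly in $n$.

Realise $\gamma$ as $\mathrm{LE}(S)$, and let $\gamma'$ be the loop-erasure of $S$ stopped on leaving $B_{K_3}$. With probability at least $1-3\theta$, for each $i$ the walk does not return to $B_{2K_i}$ after leaving $B_{K_{i+1}}$. On this event:

* $\gamma$ and $\gamma'$ agree until they first leave $B_{K_2}$, and neither returns to $B_{2K_1}$ afterwards;
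* $\gamma$ does not return to $B_{K_0}$ after leaving $B_{K_1}$.

The second property gives (a) for pairs of points outside $B_{K_1}$. The choice of $K_1$ gives (b) for starting points outside $B_{K_1}$.

In the remaining cases, for small $\eta$, the points concerned lie in $B_{2K_1}$. There $\hat d$ is comparable to Euclidean distance and $\gamma$ agrees with $\gamma'$. So (D), applied to $\gamma'$, gives (a) and (b) for small $\eta$ and large $n$, outside a further event of probability $\theta$. Since $\theta$ is arbitrary, the lemma follows. ∎

**Proposition 10.** Fix a finite $Z\subset\mathbb R^3$, and let $\hat T_n=n^{-1}T_n(Z)\cup\{\infty\}$.

(a) For every $\varepsilon>0$, it is typical that any two vertices of $\hat T_n$ within distance $\eta$ are joined in $\hat T_n$ by a path of diameter at most $\varepsilon$.

(b) The vertex set of $\hat T_n$, including $\infty$, converges in law in the Hausdorff metric.

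**Proof.** We use induction on $|Z|$. The case $Z=\emptyset$ is trivial. Assume both claims for $Z$, and add a point $z$.

Let $S$ be an independent rescaled walk from $\lfloor nz\rfloor/n$. Let $\tau\le\infty$ be its hitting time of $\hat T_n$, and let $\tau_\eta<\infty$ be the first time it is within distance $\eta$ of $\hat T_n$. By (A), we may realise the enlarged tree as $\hat T_n\cup\beta$, where $\beta=\mathrm{LE}(S[0,\tau])$. Lemma 9(b) and the strong Markov property at $\tau_\eta$ show that, for every $\varepsilon>0$,
$$\{\operatorname{diam}S[\tau_\eta,\tau]\le\varepsilon\}\ \text{ is typical.}\tag{6}$$
For $Z=\emptyset$, (6) follows directly from the return estimate used to choose $K_1$ above.

*(a)* Pairs in $\hat T_n$ are covered by the induction hypothesis. Pairs in $\beta$ are covered by Lemma 9(a), since $\beta$ is an initial segment of a ray.

Suppose $a\in\beta$ and $b\in\hat T_n$ satisfy $\hat d(a,b)\le\eta$. The part of $\beta$ from $a$ to $S(\tau)$ lies in $S[\tau_\eta,\tau]$. Also
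$$\hat d(S(\tau),b)\le\eta+\operatorname{diam}S[\tau_\eta,\tau].$$
The claim follows from (6) and the induction hypothesis applied to $S(\tau)$ and $b$.

*(b)* Fix $\varepsilon>0$. By (6), we can choose $\eta'>0$ and then $\eta<\eta'$ so that, for large $n$, with probability at least $1-\varepsilon$,
$$\operatorname{diam}S[\tau_{\eta'},\tau]\le\varepsilon\qquad\text{and}\qquad\operatorname{diam}S[\tau_\eta,\tau]\le\eta'.$$
On this event, let $\sigma\in[\tau_\eta,\tau]$ be any finite time. Then $S[\sigma,\tau]$ lies in the closed $\eta'$-neighbourhood of $\hat T_n$. So $\mathrm{LE}(S[0,\sigma])$ and $\beta$ agree until they first enter that neighbourhood. From then on both lie in $S[\tau_{\eta'},\tau]$. Their Hausdorff distance therefore satisfies
$$\hat d_H\big(\mathrm{LE}(S[0,\sigma]),\beta\big)\le\varepsilon.\tag{7}$$

We now choose $\sigma$ so that (E) applies. By the induction hypothesis and Skorokhod's theorem, assume that $\hat T_n\to T$ almost surely, with the walks independent of this sequence. If $\hat d(z,T)<\eta/2$, put $\sigma=0$.

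Otherwise, cover the compact set $\{x:\hat d(x,T)\ge\eta/2\}\subset\mathbb R^3$ by finitely many bounded open axis-parallel boxes. Require that their closures avoid $T$, that their corners lie in $z+\mathbb Q^3$, and that no two faces are coplanar. Taking the first such cover in a fixed enumeration makes the choice measurable. Let $D$ be the component of $z$ in the union of the boxes.

The domain $D$ is polyhedral and Lipschitz. Indeed, at most one face normal to each axis passes through a given boundary point. Near that point $D$ is therefore monotone in each coordinate, so it is the region above a Lipschitz graph in a diagonal direction. Moreover $\overline D$ avoids $T$, and $\partial D$ lies within distance $\eta/2$ of $T$. Let $\sigma$ be the exit time of $S$ from $D-z+\lfloor nz\rfloor/n$.

In both cases, $\tau_\eta\le\sigma\le\tau$ with probability tending to one. Conditionally on the sequence $(\hat T_n)$, the set $\mathrm{LE}(S[0,\sigma])$ converges in law, trivially in the first case and by (E) in the second. Hence $\hat T_n\cup\mathrm{LE}(S[0,\sigma])$ converges in law.

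By (7), the laws of $\hat T_n\cup\beta$ are eventually within Prokhorov distance $2\varepsilon$ of a convergent sequence. Since $\varepsilon$ is arbitrary, they form a Cauchy sequence, and so they converge. ∎

**Proof of Theorem 2.** Fix $\varepsilon\in(0,1/100)$ and put $\theta=\varepsilon/10$. Take $Z$ from Lemma 5 with parameter $\theta$. Choose $\kappa>0$ so that $x\in[-2,2]^3$ and $\hat d(x,y)\le2\kappa$ imply $|x-y|\le\theta$.

By Lemma 5 and Proposition 10, there is $\eta\in(0,\kappa)$ with the following property. For all large $m,n$, the USTs of $n^{-1}\mathbb Z^3$ and $m^{-1}\mathbb Z^3$ can be coupled so that, with probability at least $1-\varepsilon$:

1. both have the trimming property with parameter $\theta$;
2. in each of $\hat T_n$ and $\hat T_m$, vertices within $\hat d$-distance $3\eta$ are joined by a path of $\hat d$-diameter at most $\kappa$;
3. $\hat d_H(\hat T_n,\hat T_m)\le\eta$.

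To obtain the coupling, first couple the vertex sets of the two subtrees, and then sample the full trees from their conditional laws. Work on this event, with $m,n$ so large that edges have Euclidean length at most $\theta$ and $\hat d$-length at most $\eta$.

*Transferring paths.* Suppose $[a,b]\subset\hat T_n\cap[-2,2]^3$, and let $a',b'\in\hat T_m$ be within $\hat d$-distance $\eta$ of $a,b$ respectively. We claim that
$$[a',b']\text{ lies within $\ell^\infty$-distance $\theta$ of }[a,b].\tag{8}$$
Approximate the successive vertices of $[a,b]$ to within $\eta$ by vertices of $\hat T_m$, starting with $a'$ and ending with $b'$. Successive approximations are within $3\eta$ of each other, so they are joined by paths of $\hat d$-diameter at most $\kappa$. The union of these paths contains $[a',b']$ and lies within $\hat d$-distance $2\kappa$ of $[a,b]$. This proves (8). The same statement holds with $m$ and $n$ exchanged.

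*Comparing the counts.* Let $h=\lceil\varepsilon n\rceil$ and $k=N^h(n)$. Choose $k$ crossings of $n^{-1}R^h$ that lie in different components of the first tree restricted to $n^{-1}Q^h$. By trimming and then shortening, the $i$th crossing contains a path
$$[a_i,b_i]\subset\hat T_n\cap\big([-3\theta,1+3\theta]\times[\varepsilon,1-\varepsilon]^2\big)$$
from $\{x_1\le-2\theta\}$ to $\{x_1\ge1+2\theta\}$.

Choose $a_i',b_i'\in\hat T_m$ within $\hat d$-distance $\eta$ of $a_i,b_i$. By (8), the path $[a_i',b_i']$ lies in $[-4\theta,1+4\theta]\times[0,1]^2$. It runs from $\{x_1<0\}$ to $\{x_1>1\}$, so it contains a left-to-right crossing of the unit cube.

Suppose that the crossings with indices $i\ne j$ lie in the same cluster of the unit cube. Then $[a_i',a_j']\subset[-4\theta,1+4\theta]^3$. By (8) with $m$ and $n$ exchanged,
$$[a_i,a_j]\subset[-5\theta,1+5\theta]^3\subset n^{-1}Q^h.$$
This contradicts the choice of the original crossings. Hence, in this coupling,
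$$N(m)\ge N^{\lceil\varepsilon n\rceil}(n),\qquad\text{and symmetrically}\qquad N(n)\ge N^{\lceil\varepsilon m\rceil}(m).$$

By Proposition 8, $N(n)=N(m)$ with probability at least $1-C\varepsilon$ for all large $m,n$, where $C$ does not depend on $\varepsilon$. The laws of $N(n)$ are therefore Cauchy in total variation, and they converge to a probability measure on the nonnegative integers. Since $N_\delta=N(\lfloor1/\delta\rfloor)$, the theorem follows. ∎

## References

1. M. Aizenman, On the number of incipient spanning clusters, *Nuclear Phys. B* 485 (1997).
2. M. Aizenman, A. Burchard, C. M. Newman and D. B. Wilson, Scaling limits for minimal and random spanning trees in two dimensions, *Random Structures Algorithms* 15 (1999).
3. O. Angel, D. A. Croydon, S. Hernandez-Torres and D. Shiraishi, The number of spanning clusters of the uniform spanning tree in three dimensions, arXiv:2003.04548.
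4. O. Angel, D. A. Croydon, S. Hernandez-Torres and D. Shiraishi, Scaling limits of the three-dimensional uniform spanning tree and associated random walk, *Ann. Probab.* 49 (2021).
5. I. Benjamini, Large scale degrees and the number of spanning clusters for the uniform spanning tree, in *Perplexing Problems in Probability*, Birkhäuser, 1999.
6. I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Uniform spanning forests, *Ann. Probab.* 29 (2001).
7. G. Cai, X. Li and D. Shiraishi, Characterization and scaling limit of three-dimensional loop-erased random walk and random-walk loop-catchers, arXiv:2610.12047.
8. T. Feder and M. Mihail, Balanced matroids, *Proc. 24th ACM Symposium on Theory of Computing* (1992).
9. G. Kozma, The scaling limit of loop-erased random walk in three dimensions, *Acta Math.* 199 (2007). Numbering as in arXiv:math/0508344.
10. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
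11. R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
12. R. Pemantle, Choosing a spanning tree for the integer lattice uniformly, *Ann. Probab.* 19 (1991).
13. A. Sapozhnikov and D. Shiraishi, On Brownian motion, simple paths, and loops, *Probab. Theory Related Fields* 172 (2018). Numbering as in arXiv:1512.04864.
14. O. Schramm, Scaling limits of loop-erased random walks and uniform spanning trees, *Israel J. Math.* 118 (2000).
15. D. B. Wilson, Generating random spanning trees more quickly than the cover time, *Proc. 28th ACM Symposium on Theory of Computing* (1996).
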